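\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\overline\theta}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of the Pitfall of Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Si and Zhou (2026) show that an evaluator who screens strategic applicants gains from a sharper test when precision is low and loses from it when precision is high. This paper gives a short, self-contained proof of their theorem. Precision cancels from the ratio of the two equilibrium conditions, so the equilibrium is found by inverting monotone functions of one variable. The three effects of precision can then be measured in a common unit, and a single inequality replaces the original asymptotic comparison. The same inequality gives an explicit sufficient condition for the pitfall. It also shows that the agent gains from high precision without the tail condition imposed in the original paper.
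\end{abstract}

\section{Introduction}

An examiner who grades more accurately makes fewer mistakes about any given candidate. She also makes cramming a safer investment, which attracts candidates she would rather turn away. Which consequence matters more?

\citet{SZ} answer this question in a signaling game with linear effort costs and log-concave noise. Their main theorem (their Proposition~3) concerns the equilibrium in which all good types and some bad types exert effort. The principal's payoff rises with precision at the lowest precision that supports this equilibrium, and it falls at all sufficiently high precisions. They call the second fact the \emph{pitfall of precision}.

Their proof, the only one I know of, obtains the equilibrium as a fixed point of two best-response maps that both move with precision. It differentiates the fixed point, finds its vanishing-noise limit, and estimates how fast the threshold type moves near that limit. It then evaluates the limiting ratio of each direct effect of precision to the strategic effect.

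This paper proves the theorem in full (Proposition~\ref{prop:main}) from two observations.
\begin{enumerate}
\item \emph{The equilibrium conditions separate.} Measure the approval standard $x$ in units of noise, and let $t$ be the threshold type. Dividing the principal's condition by the agent's gives $\lambda(x)=\mu(t)$, where $\lambda$ depends only on the noise distribution and $\mu$ only on types and their values. Both are monotone, and neither involves precision. Existence, uniqueness, smoothness and comparative statics all follow at once.
\item \emph{One rate controls all three effects.} Let $B$ be the principal's marginal benefit from lowering the standard. Up to a common positive factor, her loss from the strategic effect is the speed at which $B$ falls, times the threshold type's effort in units of noise. The direct effects are eventually at most a constant times the same speed. Since that effort exceeds $x$, the loss dominates when $x$ is large.
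\end{enumerate}

No vanishing-noise limit of the standard and no convergence rate is needed. The argument also yields Si and Zhou's results on screening errors, the approval rate and the agent's payoff, the last under weaker assumptions (Proposition~\ref{prop:agent}).

\subsection*{Related Literature}

\paragraph{Noise and Screening.} The model, the theorem, the two equilibrium conditions and the decomposition into three effects are due to \citet{SZ}. So is the reason for the low-precision half of the theorem, namely that the threshold type is then worth zero to the principal. What is new here is the solution of the equilibrium conditions and the high-precision argument. Noisy signaling with two types is analyzed by \citet{HOS} and \citet{JN}. Noise can also help the evaluator in the dynamic model of \citet{EGMSW} and in the strategic classification examples of \citet{BG}.

\paragraph{Single Crossing.} Apart from calculus, the only tool is the standard comparison \eqref{SC} between a single-crossing function and a monotone weight. It belongs to the line of argument of \citet{KR}; see also \citet{Persico} and \citet{QS}. Si and Zhou use it with the weight $f/f'$ in their Claim~2, and I use it with the same weight to bound the second direct effect. The description of the threshold type in Step~1 below is the textbook shutdown rule, which equates average and marginal returns.

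\section{The Signaling Game}
\label{sect:model}

\subsection{Model Setup}

An agent (he) knows his type $\theta\in[\lo,\hi]\subset(0,\infty)$, which has distribution $G$ with a continuous, positive density $g$. He chooses effort $e\ge0$ at cost $e/\theta$. A principal (she) sees only $s=e+\epsilon/\rho$, where $\rho>0$ is the precision and the independent noise $\epsilon$ has distribution $F$ and density $f$. She then approves or rejects. Approval is worth $1$ to him and $v(\theta)$ to her, and rejection is worth $0$ to both.

\begin{assumption}
\label{as:v}
The function $v$ is continuous and nondecreasing, $v(\hi)>0$, and $\mathbb E[v(\theta)]\le0$.
\end{assumption}

\begin{assumption}
\label{as:f}
The density $f$ is positive, continuous, symmetric and log-concave. On $(0,\infty)$ it is strictly decreasing and continuously differentiable.
\end{assumption}

These are the assumptions of \citet{SZ}, with one derivative fewer required of $v$, $g$ and $f$.

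Let $\tilde\theta\in(\lo,\hi)$ be the smallest zero of $v$. Types below it are \emph{bad} and the others are \emph{good}. Comparing signs on either side of $\tilde\theta$ gives
\begin{equation}
\label{SC}
v(\theta)w(\theta)\le v(\theta)w(\tilde\theta)\qquad\text{for every nonincreasing }w,
\tag{SC}
\end{equation}
and the reverse inequality for nondecreasing $w$. Write $f^{-1}$ for the inverse of $f$ on $[0,\infty)$, and let $\psi:=-f'/f$ on $(0,\infty)$. Since $-\log f$ is convex and strictly increasing there, $\psi$ is positive and nondecreasing.

\paragraph{Solution Concept.} A pure-strategy perfect Bayesian equilibrium is \emph{semi-separating} if it has the following form. The principal approves when $s$ exceeds a standard $\tau\in(0,\infty)$. Types above a threshold $t\in(\lo,\tilde\theta]$ exert positive effort, and types below it exert none. The action of the single type $t$ is immaterial and is ignored.

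\subsection{Equilibrium Characterization}

For $t\in[\lo,\tilde\theta]$, define
\[
L(t):=-\int_{\lo}^{t}v(\theta)g(\theta)\,\dd\theta,
\qquad
B(t):=\int_t^{\hi}\frac{v(\theta)g(\theta)}{\theta}\,\dd\theta .
\]
Then $L(t)>0$ for $t>\lo$, and
\begin{equation}
\label{eq:LB}
L'(t)=tB'(t)=|v(t)|g(t).
\end{equation}
I index equilibria by the standard in units of noise, $x:=\rho\tau$, and solve for the precision that supports it. A dot denotes a derivative with respect to $x$, one-sided at an endpoint.

\begin{proposition}
\label{prop:eqm}
There is $\tilde\rho>0$ such that a semi-separating equilibrium exists if and only if $\rho\ge\tilde\rho$, and it is then unique. These equilibria form a continuously differentiable path $(\rho(x),t(x))$, $x\in[\tilde x,\infty)$, with $\dot\rho>0>\dot t$. Along the path, $\rho$ rises from $\tilde\rho$ to infinity, and $t$ falls from $\tilde\theta$ toward the unique zero $\theta^\dagger$ of $B$ in $(\lo,\tilde\theta)$.
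\end{proposition}

The construction has three steps. They are outlined here and verified in Appendix~\ref{app:eqm}.

\paragraph{Step 1: The Agent's Condition.} The threshold type aims some distance $y$ above the standard, so his effort in units of noise is $a:=x+y$. Both his average and his marginal return must equal his marginal cost $1/(\rho t)$. Equality of the two returns,
\begin{equation}
\label{eq:y}
F(y)-F(-x)=af(y),
\end{equation}
determines $y\in(0,x)$ as a function of $x$ alone. Equality with the cost reads
\begin{equation}
\label{A}
\rho\,t\,f(y)=1.
\tag{A}
\end{equation}
A type $\theta\ge t$ aims above the standard by $y_\theta:=f^{-1}\big(1/(\rho\theta)\big)$, which increases in $\theta$ from $y_t=y$.

\paragraph{Step 2: The Principal's Condition.} The principal is indifferent at the standard when
\begin{equation}
\label{P}
\rho\,L(t)\,f(x)=B(t).
\tag{P}
\end{equation}

\paragraph{Step 3: Separating the Variables.} Dividing \eqref{P} by \eqref{A} removes $\rho$:
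\begin{equation}
\label{eq:sep}
\lambda(x)=\mu(t),\qquad\text{where}\quad
\lambda(x):=\frac{f(x)}{f(y(x))},\quad
\mu(t):=\frac{tB(t)}{L(t)} .
\end{equation}
The function $\lambda$ decreases from $1$ to $0$, while $\mu$ increases on $[\theta^\dagger,\tilde\theta]$ from $0$ to a value below $1$. So \eqref{eq:sep} gives $t$ as a function of $x$, and \eqref{A} then gives $\rho$.

\section{The Pitfall of Precision}
\label{sect:main}

\subsection{The Principal's Welfare}

From now on, all quantities are evaluated along the path of Proposition~\ref{prop:eqm}, where $B>0$. Let
\[
D:=-\dot B/B
\]
be the proportional rate at which $B$ falls. The key estimate bounds the other relevant rates by $D$.

\begin{lemma}
\label{lm:rates}
For all sufficiently large $x$,
\begin{equation}
\label{H}
B(t)\le|v(t)|g(t)\qquad\text{and}\qquad a\,\psi(y)\ge5 .
\tag{H}
\end{equation}
Whenever \eqref{H} holds, $\dot\rho/\rho<2D$ and $\psi(y)<3D$.
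\end{lemma}

\paragraph{Principal Payoff.} The principal's ex ante payoff is
\begin{equation}
\label{eq:V}
V(\rho)=-L(t)F(-x)+\int_t^{\hi}v(\theta)g(\theta)F(y_\theta)\,\dd\theta .
\end{equation}
The equilibrium conditions reduce its derivative to
\begin{equation}
\label{eq:dV}
\rho\dot V=B+\frac{\dot\rho}{\rho}\int_t^{\hi}\frac{v(\theta)g(\theta)}{\theta\,\psi(y_\theta)}\,\dd\theta-aDB .
\end{equation}
The three terms are the three effects identified by Si and Zhou. Under \eqref{H}, they compare as follows in units of $DB/\psi(y)$.
\begin{enumerate}
\item \textbf{Less good luck.} Types who exert no effort pass less often. This is worth less than $3$ units.
\item \textbf{Less bad luck.} Types who exert effort pass more often. This is worth less than $2$ units.
\item \textbf{Strategic effect.} More bad types begin to exert effort. This costs exactly $a\psi(y)\ge5$ units.
\end{enumerate}
At the start of the path, by contrast, the third effect is zero and the first two favor the principal. This gives the theorem.

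\begin{proposition}[Si and Zhou, Proposition 3]
\label{prop:main}
The payoff $V$ is continuously differentiable on $[\tilde\rho,\infty)$, and
\begin{itemize}
\item[(a)] $V'(\tilde\rho+)>0$;
\item[(b)] $V'(\rho)<0$ whenever \eqref{H} holds. In particular, there is $\bar\rho>\tilde\rho$ such that $V'(\rho)<0$ for all $\rho>\bar\rho$.
\end{itemize}
\end{proposition}

\subsection{Screening Errors and the Agent's Welfare}

Let $\alpha$ be the probability that the agent is good and rejected, and $\beta$ the probability that he is bad and approved. Let $AR$ be the probability of approval and $U$ the agent's ex ante payoff, net of effort costs.

\begin{proposition}
\label{prop:agent}
In the semi-separating equilibrium,
\begin{itemize}
\item[(a)] $\alpha'(\rho)<0$ for all $\rho\ge\tilde\rho$, and $\beta'(\rho)>0$ and $AR'(\rho)>0$ whenever \eqref{H} holds;
\item[(b)] $U'(\rho)>0$ for all sufficiently large $\rho$.
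\end{itemize}
\end{proposition}

These are the conclusions of Propositions~4 and~5 in \citet{SZ}. There, part~(b) requires the additional hypothesis that $f(z)f''(z)/f'(z)^2\to1$ as $z\to\infty$, and its proof uses four further asymptotic lemmas. Here it follows from Lemma~\ref{lm:rates} with no additional hypothesis.

\section{Discussion}

\paragraph{Comparison with the Original Proof.} Equation~\eqref{eq:sep} takes the place of Si and Zhou's fixed-point argument and of their separate proofs that the fixed point is smooth and monotone (their Lemmas~A.5 and~3). It also identifies the limit of the threshold type without their Proposition~2. Their rate estimate (Lemma~A.6) and their two limits of ratios (Claims~1 and~2) are replaced by Lemma~\ref{lm:rates}, which only takes logarithmic derivatives of \eqref{A} and \eqref{P}. The facts behind their rate estimate, namely $\tau\to\theta^\dagger$, $zf(z)\to0$ and $f'(z)\to0$, are never used.

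\paragraph{Scope.} Si and Zhou extend the pitfall to priors that satisfy only $\mathbb E[v(\theta)/\theta]<0$. The present proof covers this case too. That inequality gives $v(\lo)<0$ and $B(\lo)<0$ directly. The only other use of $\mathbb E[v(\theta)]\le0$ is to show $\mu<1$, which holds near $\theta^\dagger$ in any case because $\mu(\theta^\dagger)=0$. So the path exists for large $x$, and the proof of Proposition~\ref{prop:main}(b) applies to it unchanged. I do not revisit their results on equilibrium selection, commitment or bounded noise.

\section{Conclusion}

When the standard is measured in units of noise, the equilibrium conditions separate and the effects of precision share a common scale. On that scale the direct gains are eventually bounded, while the strategic loss grows with the number of noise units that the threshold type must climb. This number tends to infinity with precision, which produces the pitfall.

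\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sect:model}}
\label{app:eqm}

\begin{proof}[Proof of Proposition~\ref{prop:eqm}]
\emph{Step 1.} Fix $x>0$. Equation~\eqref{eq:y} says that $\int_{-x}^{y}[f(z)-f(y)]\,\dd z=0$. The integral is negative at $y=0$ and positive at $y=x$, and its derivative in $y>0$ is $-(x+y)f'(y)>0$. So it has a unique root $y(x)\in(0,x)$, which is $C^1$ by the implicit function theorem. In particular $0<\lambda<1$. Differentiating \eqref{eq:y} gives $f(x)=f(y)+af'(y)\dot y$, that is,
\begin{equation}
\label{eq:dy}
\frac{\dd}{\dd x}\log f(y)=-\frac{1-\lambda}{a}<0 .
\end{equation}

Type $\theta$ chooses $u=\rho e\ge0$ to maximize $F(u-x)-cu$, where $c=1/(\rho\theta)$. A maximum exists. Since $f$ is strictly single-peaked, the only candidates are $u=0$ and, if $c<f(0)$, $u=x+f^{-1}(c)$. At $c=f(y)$ they tie, by \eqref{eq:y}. The payoff from each $u>0$ is strictly decreasing in $c$, while the payoff from $u=0$ does not depend on $c$. Hence the unique optimum is $u(\theta)=0$ if $c>f(y)$, and $u(\theta)=x+y_\theta$ if $c<f(y)$. So the best response is nondecreasing in $\theta$, and it has the interior threshold $t$ exactly when \eqref{A} holds.

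\emph{Step 2.} Given this strategy and the observation $\rho s=z$, the expected value of approval has the sign of
\[
\Pi(z):=\int_{\lo}^{\hi}v(\theta)g(\theta)f(z-u(\theta))\,\dd\theta .
\]
By continuity, $\Pi(x)=0$ is necessary for the standard $x$ to be optimal. It is also sufficient. For $z<x$, log-concavity makes $w(\theta)=f(z-u(\theta))/f(x-u(\theta))$ nonincreasing, so \eqref{SC} gives $\Pi(z)\le w(\tilde\theta)\Pi(x)=0$. For $z>x$, the weight is nondecreasing and $\Pi(z)\ge0$. Finally, $\Pi(x)=-L(t)f(x)+B(t)/\rho$, so $\Pi(x)=0$ is \eqref{P}.

\emph{Step 3.} By Steps 1 and 2, the semi-separating equilibria are exactly the solutions of \eqref{eq:sep} and \eqref{A} with $x>0$ and $t\in(\lo,\tilde\theta]$.

Consider $\lambda$ first. We have $1-\lambda\le-\log\lambda=\int_y^x\psi(z)\,\dd z<a\psi(x)$. So, by \eqref{eq:dy},
\[
\dot\lambda/\lambda=-\psi(x)+(1-\lambda)/a<0 .
\]
For $x\ge1$ this expression is at most $-\psi(1)+1/x$, so $\lambda\to0$ as $x\to\infty$. As $x\to0$, $\lambda\to1$ because $0<y<x$.

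Now consider $\mu$. Apply \eqref{SC} with $w(\theta)=1/\theta$, for which it is strict near $\hi$. This gives
\[
\tilde\theta B(t)<\int_t^{\hi}v(\theta)g(\theta)\,\dd\theta=\mathbb E[v(\theta)]+L(t)\le L(t),\qquad t\in[\lo,\tilde\theta].
\]
In particular $B(\lo)<0$. Also $B(\tilde\theta)>0$, and $B$ is strictly increasing by \eqref{eq:LB}, so $B$ has a unique zero $\theta^\dagger$. Since $\lambda>0$, equation~\eqref{eq:sep} requires $t>\theta^\dagger$. On $(\theta^\dagger,\tilde\theta]$ the last display gives $0<\mu<1$, and then \eqref{eq:LB} gives
\[
L\mu'=B+(1-\mu)L'>0 .
\]

Thus \eqref{eq:sep} is solvable exactly when $x\ge\tilde x:=\lambda^{-1}(\mu(\tilde\theta))$. Its solution $t(x)=\mu^{-1}(\lambda(x))$ is $C^1$, satisfies $\dot t<0$, and falls from $\tilde\theta$ toward $\theta^\dagger$. Put $T:=-\dot t/t>0$. By \eqref{A} and \eqref{eq:dy},
\begin{equation}
\label{eq:drho}
\frac{\dot\rho}{\rho}=T+\frac{1-\lambda}{a}>0 .
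\end{equation}
By \eqref{A} and \eqref{eq:y}, $\rho t=1/f(y)>a>x$, so $\rho\to\infty$. Hence $\rho(x)$ takes each value in $[\tilde\rho,\infty)$ exactly once, where $\tilde\rho:=\rho(\tilde x)$.\footnote{This is the $\tilde\rho$ of \citet{SZ}. They define it as the supremum of the precisions at which the standard solving \eqref{P} with $t=\tilde\theta$ induces a threshold of at least $\tilde\theta$. That standard $x$ equals $\tilde x$ at $\rho(\tilde x)$ and exceeds $\tilde x$ at higher precisions. The induced threshold $1/(\rho f(y))=\tilde\theta\lambda(x)/\mu(\tilde\theta)$ therefore equals $\tilde\theta$ at $\rho(\tilde x)$ and is smaller beyond it.}
\end{proof}

\subsection{Proofs from Section~\ref{sect:main}}

\begin{proof}[Proof of Lemma~\ref{lm:rates}]
As $x\to\infty$, $B(t)\to0$ while $|v(t)|g(t)\to|v(\theta^\dagger)|g(\theta^\dagger)>0$. By \eqref{eq:dy}, $y$ increases with $x$, so $a\psi(y)\ge x\,\psi(y(\tilde x))\to\infty$. Hence \eqref{H} holds for all large $x$.

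By \eqref{eq:LB},
\begin{equation}
\label{eq:DT}
DB=|v(t)|g(t)\,T,
\end{equation}
so \eqref{H} implies $T\le D$. Now use \eqref{eq:drho}, and then the logarithmic derivative of \eqref{P} together with $\dot L\le0$:
\[
\frac{\dot\rho}{\rho}<D+\frac1a,
\qquad\qquad
\psi(y)\le\psi(x)=\frac{\dot\rho}{\rho}+\frac{\dot L}{L}+D<2D+\frac1a .
\]
Since $\psi(y)\ge5/a$, the second chain forces $1/a<D$. Substituting this into the two right-hand sides proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $\theta\ge t$ we have $y_\theta\ge y>0$. So $f(y_\theta)=1/(\rho\theta)$ can be differentiated, giving $\dot y_\theta=(\dot\rho/\rho)/\psi(y_\theta)$. Leibniz's rule applied to \eqref{eq:V} yields
\[
\dot V=Lf(x)+\int_t^{\hi}v(\theta)g(\theta)f(y_\theta)\,\dot y_\theta\,\dd\theta+[F(y)-F(-x)]\,\dot L .
\]
Here $Lf(x)=B/\rho$ by \eqref{P}, $F(y)-F(-x)=a/(\rho t)$ by \eqref{eq:y} and \eqref{A}, and $\dot L=t\dot B=-tDB$ by \eqref{eq:LB}. This proves \eqref{eq:dV}. The derivative $V'=\dot V/\dot\rho$ is continuous and has the sign of $\dot V$.

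(a) At $x=\tilde x$ we have $t=\tilde\theta$ and $v(t)=0$. So $D=0$ by \eqref{eq:DT}, and the integrand in \eqref{eq:dV} is nonnegative. Therefore $\rho\dot V\ge B>0$.

(b) The weight $1/\psi(y_\theta)$ is nonincreasing on $[t,\hi]$, an interval that contains $\tilde\theta$. By \eqref{SC}, the integral in \eqref{eq:dV} is at most $B/\psi(y_{\tilde\theta})\le B/\psi(y)$. Under \eqref{H}, Lemma~\ref{lm:rates} then gives
\[
\rho\dot V\le\frac{B}{\psi(y)}\Big[\psi(y)+\frac{\dot\rho}{\rho}-a\psi(y)D\Big]
<\frac{DB}{\psi(y)}\big[3+2-a\psi(y)\big]\le0 .
\]
Condition \eqref{H} holds for all large $x$, and hence for all large $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:agent}]
(a) Since $\dot y_\theta>0$, the error $\alpha=\int_{\tilde\theta}^{\hi}g(\theta)[1-F(y_\theta)]\,\dd\theta$ satisfies $\dot\alpha<0$. Next, differentiate $\beta=G(t)F(-x)+\int_t^{\tilde\theta}g(\theta)F(y_\theta)\,\dd\theta$ as in the previous proof, and drop the nonnegative term containing $\dot y_\theta$. Under \eqref{H} we have $v(t)\ne0$, so \eqref{eq:DT} and \eqref{P} give
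\[
\rho\dot\beta\ge g(t)\,aT-\rho f(x)G(t)=B\Big[\frac{aD}{|v(t)|}-\frac{G(t)}{L}\Big].
\]
This is positive, because $aD>a\psi(y)/3>1$ by Lemma~\ref{lm:rates} and $L\ge|v(t)|G(t)$ by monotonicity of $v$. The claim about the approval rate follows from $AR=1-G(\tilde\theta)-\alpha+\beta$.

(b) Types below $t$ earn $F(-x)$, and types above $t$ earn $F(y_\theta)-(x+y_\theta)/(\rho\theta)$. The two expressions agree at $t$, so $\dot U$ has no boundary term. The terms in $\dot y_\theta$ cancel because $f(y_\theta)=1/(\rho\theta)$. Hence
\[
\rho\dot U=-\rho f(x)G(t)+\int_t^{\hi}\frac{g(\theta)}{\theta}\Big[(x+y_\theta)\frac{\dot\rho}{\rho}-1\Big]\dd\theta .
\]
By $x+y_\theta\ge a$ and \eqref{eq:drho}, the bracket is at least $aT-\lambda$. Using \eqref{P}, \eqref{eq:DT} and $\lambda=tB/L$, we obtain, for $x>\tilde x$,
\[
\frac{\rho\dot U}{B}\ge-\frac{G(t)}{L}+\Big[\frac{aD}{|v(t)|g(t)}-\frac tL\Big]\int_t^{\hi}\frac{g(\theta)}{\theta}\,\dd\theta .
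\]
As $x\to\infty$, $aD>a\psi(y)/3\to\infty$ by Lemma~\ref{lm:rates} and its proof. Every other quantity on the right is a continuous function of $t$ with a finite, positive value at $\theta^\dagger$. So $\dot U>0$ for all large $x$.
\end{proof}

\end{document}
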